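# Absence of plastic hinges and uniqueness for perfectly plastic plates in bending

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quasistatic evolution of the elasto-perfectly plastic Kirchhoff–Love plate derived from three-dimensional plasticity. Its plastic strain is a priori a measure, and so far only its stress was known to be unique. We prove that in bending under bounded loads the plastic strain cannot concentrate inside a homogeneous phase. Neither yield lines nor Cantor parts appear. This holds for every centrally symmetric isotropic yield criterion, including those of von Mises, Tresca and Johansen, and for Hill's anisotropic criteria.

It follows that the displacement and the plastic strain of a clamped plate with one or two phases are unique, and that a homogeneous plate does not reach its limit load at finite deflection. Solutions with vanishing hardening converge without passing to subsequences, and their plastic strains converge strongly inside the phases. Explicit examples show that hinges do form on interfaces, under unbounded loads, and for an anisotropic polyhedral criterion.

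## 1. Introduction

This work concerns the perfectly plastic plate that Davoli and Mora [12] derived from Prandtl–Reuss plasticity. Homogenized versions were obtained by Bužančić, Davoli and Velčić [8, 9] and, through vanishing hardening, by Bužančić, Velčić and Žubrinić [10]. In all these models the plastic strain is a measure. The deflection is therefore allowed to fold along curves, which are the plastic hinges or yield lines of structural engineering [20]. Only the stress is known to be unique, so the displacements in these derivations converge only along subsequences. We ask where hinges actually form, and whether the model determines the shape of the plate.

Let the plate start from its stress-free state, and let it be bent by a bounded transverse load and by a prescribed boundary deflection and slope. Suppose that the yield set of each phase is centrally symmetric and satisfies condition (R) of Section 2.2, which holds for all isotropic and all ellipsoidal criteria. We prove the following, with no smallness or monotonicity assumption on the data.

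1. Inside each phase the deflection is of class $W^{2,1}$ and the plastic strain is an integrable function (Theorems 3.5 and 4.3). Hinges can lie only on interfaces and on the clamped boundary.
2. For a clamped plate without triple junctions, and in particular for any plate with two Lipschitz phases, the whole evolution is unique (Theorem 4.3).
3. The deflection of a homogeneous plate diverges as the load increases to the limit load (Corollary 4.4).
4. The solutions of the hardening model of [10] converge as the hardening vanishes, strongly in $W^{2,1}_{\rm loc}$ of each phase (Theorem 4.6).

Under arbitrary in-plane boundary data we show that a concentrated plastic strain rate never has a neutral fibre inside the thickness. For the two-scale model of [10] we show that, at almost every macroscopic point, microscopic hinges lie on the interfaces. We do not decide whether that model develops macroscopic hinges, or whether its displacement is unique.

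We next recall the related literature. Existence and uniqueness of the stress in perfect plasticity go back to Suquet [23]; see [11] for the energetic formulation and [16] for heterogeneous bodies. The displacement is in general not unique. The positive results known to us concern scalar models or special geometries and loadings; see, for instance, [3, 17]. Local $H^1$ regularity of the stress for the von Mises criterion is due to Seregin (see [18]) and to Bensoussan and Frehse [6]. It was proved for the present plate model, again for the von Mises criterion, in [13]. The classical plate model [15, 24] imposes the yield condition on the bending moment. There, hinges and non-uniqueness occur already in uniform bending, so our results depend on retaining the thickness variable.

Two earlier observations motivate the proof. First, a beam with rectangular section keeps an elastic core, and its deflection at collapse is finite under a point load but infinite under a uniform one [22]. For plates, the corresponding moment–curvature law was written as a Prandtl–Ishlinskii operator in [19]. Second, the tangent stiffness of this law decays like the inverse cube of the curvature, which is the borderline behavior of the area integrand. For static first order systems with this behavior, Sobolev regularity was proved in [4, 5, 7] for locally bounded minimizers. Here that hypothesis would amount to a bound on the slope, which is not available.

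Our argument compares two estimates for one quantity, the defect in the principle of maximum plastic work when the stress is translated by a distance $r$. A commutator identity shows that this defect is $O(r^2)$. On the other hand, the stress is Lipschitz across the thickness, with a constant that is integrable over the plate. This makes the defect much larger than $r^2$ whenever a hinge is present. The first estimate also extends the regularity theorem of [13] to all criteria satisfying (R).

The paper is organized as follows. Section 2 fixes the notation. Section 3 contains the local theory, with Theorem 3.5 as its main result. Section 4 treats uniqueness, collapse, vanishing hardening and the two-scale model. Section 5 gives the examples.

## 2. Notation and preliminary results

Points of the plate are written $(x,z)\in\mathbb R^2\times I$, where $I=(-\frac12,\frac12)$. We denote by $\mathbb M$ the symmetric $2\times2$ matrices with the Frobenius product, and set $[A,B]=AB-BA$. Repeated coordinate indices are summed.

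The operators $\nabla$, $\Delta$ and $\partial_k$ act on $x$ only. We write $g_h(x,z)=g(x+h,z)$, and $g^n$ denotes the standard mollification of $g$ in $x$ at scale $1/n$. Constants $C$ may change from line to line. For the spaces $BD$ and $BH$ we refer to [1, 14, 24].

### 2.1. Kirchhoff–Love displacements and moments

Let $U\subset\mathbb R^2$ be a bounded Lipschitz domain. We set
$$KL(U)=BD(U)\times BH(U),\qquad Ev=E\bar v-zD^2v_3\quad\text{for }v=(\bar v,v_3)\in KL(U).$$
The space $KL(U)$ embeds continuously in $L^2\times(H^1\cap L^\infty)$. We write the Lebesgue decompositions as
$$E\bar v=\varepsilon\,\mathcal L^2+\alpha\mu,\qquad D^2v_3=\kappa\,\mathcal L^2+\beta\mu,\tag{2.1}$$
where $\mu\ge0$ is singular and $|\alpha|+|\beta|=1$. If $Ev=\eta+q$ with $\eta\in L^2(U\times I;\mathbb M)$, then
$$q=q^a\mathcal L^3+(\alpha-z\beta)\,\mu\otimes\mathcal L^1,\qquad q^a=\varepsilon-z\kappa-\eta.\tag{2.2}$$
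The measure $\mu$ vanishes on $\mathcal H^1$-null sets [1, 2]. Hence, by [2, Theorem 2.56],
$$\limsup_{r\to0}\frac{\mu(B_r(x))}{r}<\infty\quad\text{for $\mu$-a.e. }x.\tag{2.3}$$

The membrane force and the bending moment of a stress field $\tau$ are $N=\int_I\tau\,dz$ and $M=-\int_Iz\tau\,dz$. We say that $\tau$ is *equilibrated with load $f$* if $\operatorname{div}N=0$ and $\operatorname{div}\operatorname{div}M=f$. For $\phi\in C_c^\infty(U)$ put
$$L_\phi v:=E(\phi v)-\phi Ev=\bar v\odot\nabla\phi-z\,(2\nabla v_3\odot\nabla\phi+v_3D^2\phi)\in L^2.$$
If $\tau$ is equilibrated near $\operatorname{supp}\phi$, then
$$\int\phi\,\tau:dEv+\int\tau:L_\phi v=\int f\phi v_3,\tag{2.4}$$
provided that $\tau$ is smooth in $x$ or that $v\in H^1\times H^2$.

### 2.2. Yield sets

A material is given by a symmetric positive definite tensor $\mathbb C$ on $\mathbb M$ and a compact convex set $K\subset\mathbb M$ that contains a ball $\{|\xi|\le r_K\}$. These are the reduced, plane stress quantities of [10, 12]. The support function of $K$ is $H$, and $H(q)$ denotes the associated convex function of a measure $q$.

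Let $R_\theta$ be the rotation of the plane by the angle $\theta$, and let $\xi_\theta=R_\theta\xi R_\theta^T$. Our condition on $K$ is that, for some $\Lambda\ge0$,
$$H(\xi_\theta)+H(\xi_{-\theta})\le2H(\xi)+\Lambda\theta^2|\xi|\qquad\text{for all }\xi\in\mathbb M,\ \theta\in\mathbb R.\tag{R}$$
It holds with $\Lambda=0$ whenever $K$ is invariant under in-plane rotations, whatever corners or flat faces $K$ has. It also holds if $H$ is locally $C^{1,1}$ away from the origin, as for Hill's ellipsoids.

**Lemma 2.1.** *Assume* (R). *For all $\tau,\tau'\in K$, $\xi\in\mathbb M$ and $\theta\ge0$,*
$$\theta\,\big|[\tau-\tau',\xi]\big|\le\big(H(\xi)-\tau:\xi\big)+\big(H(\xi)-\tau':\xi\big)+C\theta^2|\xi|.$$

*Proof.* Let $J=R_{\pi/2}$. For all real $\theta$ we have $|\xi_\theta-\xi-\theta[J,\xi]|\le2\theta^2|\xi|$. Since $\tau:\xi_\theta+\tau':\xi_{-\theta}\le H(\xi_\theta)+H(\xi_{-\theta})$, condition (R) gives
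$$\theta\,(\tau-\tau'):[J,\xi]\le2H(\xi)-(\tau+\tau'):\xi+C\theta^2|\xi|.$$
We use this for both signs of $\theta$, and note that $|A:[J,\xi]|=\sqrt2\,|[A,\xi]|$ for $A\in\mathbb M$. ∎

If $K=-K$, then
$$\int_IH(\alpha-z\beta)\,dz>\int_IH(z\beta)\,dz\qquad\text{for all }\alpha,\beta\in\mathbb M,\ \alpha\ne0.\tag{2.5}$$
Indeed, the left side equals $\frac12\int_I\big(H(z\beta+\alpha)+H(z\beta-\alpha)\big)dz$, and the convexity inequality is strict near $z=0$.

## 3. Absence of plastic hinges inside a phase

In this section $U$ is occupied by a single material satisfying (R), and no boundary condition is imposed. After defining local evolutions, we estimate the plastic work of translated stresses in Sections 3.2 and 3.3. Section 3.4 concerns the dependence of the stress on $z$. The two estimates are combined in Section 3.5.

### 3.1. Setup

**Definition 3.1.** Let $f\in L^\infty((0,T)\times U)$. A *local evolution* consists of a stress $\sigma\in W^{1,1}(0,T;L^2(U\times I;\mathbb M))$ with $\sigma(0)=0$, and a velocity $v\in L^1((0,T)\times U;\mathbb R^3)$ with $\int_0^T\|v(t)\|_{KL(U)}dt<\infty$. Setting $\eta=\mathbb C^{-1}\dot\sigma$ and $q=Ev-\eta$, we require for a.e. $t$:

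- **(L1)** $\sigma(t)$ takes values in $K$ and is equilibrated with load $f(t)$;
- **(L2)** $\int\phi\,dH(q)=\lim_n\int\phi\,\sigma^n:dq$ for every $\phi\in C_c^\infty(U)$.

Thus $q$ is the plastic strain rate and (L2) is the flow rule. We use the notation (2.1)–(2.2) for $v(t)$. The densities $\varepsilon$ and $\kappa$ are measurable in $(t,x)$, since they are a.e. limits of $E\bar v^n$ and $D^2v_3^n$.

We fix $\zeta\in C_c^\infty(U;[0,1])$ and take $\phi=\zeta^6$, so that
$$|\nabla\phi|+|D^2\phi|+|D^3\phi|\le C\sqrt\phi.\tag{3.1}$$

### 3.2. A commutator identity

**Lemma 3.2.** *Let $S$ be smooth in $x$ and equilibrated with load $F$ near $\operatorname{supp}\phi$. Then for every $v\in KL(U)$,*
$$\Big|\int\phi\,\Delta S:dEv-2\int\partial_j\phi\;d[\partial_kS,Ev]_{jk}\Big|\le C\|v\|_{KL}\big(\|F\|_{L^\infty}+\|\sqrt\phi\,\nabla S\|_{L^2}\big).$$

*Proof.* By mollification we may assume that $v$ is smooth, so that $Ev=\varepsilon-z\kappa$. We write $\simeq$ for equality up to terms bounded by the right side of the claim. By (3.1), these include any term bounded by
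$$C\int|\nabla S|\,(|D^2\phi|+|D^3\phi|)\,(|\bar v|+|v_3|+|\nabla v_3|).$$

Let $N,M$ be the moments of $S$. Formula (2.4) for $\Delta S$ reads
$$\int\phi\,\Delta S:Ev=\int F\Delta(\phi v_3)-\int v_3\,\Delta M:D^2\phi-\int\Delta N_{ij}\,\bar v_i\,\partial_j\phi-2\int\Delta M_{ij}\,\partial_iv_3\,\partial_j\phi.$$
The first term is $\simeq0$, and so is the second after one integration by parts. For the third we use $\partial_k\bar v_i=2\varepsilon_{ik}-\partial_i\bar v_k$ and then $\partial_iN_{ij}=0$:
$$-\int\Delta N_{ij}\,\bar v_i\,\partial_j\phi\simeq\int\partial_kN_{ij}\,(2\varepsilon_{ik}-\partial_i\bar v_k)\,\partial_j\phi\simeq2\int(\partial_kN\,\varepsilon)_{jk}\,\partial_j\phi.$$
The fourth term is $\simeq2\int(\partial_kM\,\kappa)_{jk}\,\partial_j\phi$.

The products in the opposite order are controlled by equilibrium. We have $(\varepsilon\,\partial_kN)_{jk}=\varepsilon_{ji}\,\partial_kN_{ik}=0$, and
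$$\int(\kappa\,\partial_kM)_{jk}\,\partial_j\phi=-\int\partial_jv_3\,\big(F\partial_j\phi+\partial_kM_{ik}\,\partial_{ij}\phi\big)\simeq0.$$
The claim follows because $\int_I[\partial_kS,Ev]\,dz=[\partial_kN,\varepsilon]+[\partial_kM,\kappa]$. ∎

### 3.3. The plastic work of translated stresses

Let $0<r<\frac13\operatorname{dist}(\operatorname{supp}\phi,\partial U)$. We denote by $\langle\cdot\rangle$ the average over $h\in B_r$ with the probability density $(2\pi r|h|)^{-1}$. For a local evolution we define
$$Y_r(t)^2=\Big\langle\int\phi\,\mathbb C^{-1}(\sigma_h-\sigma):(\sigma_h-\sigma)\Big\rangle,\qquad D_r(t)=\int\phi\,d\big(H(q)-\langle\sigma_h\rangle:q\big).$$
The field $\langle\sigma_h\rangle$ is continuous in $x$ and takes values in $K$. Hence $D_r$ is the integral of $\phi$ against a non-negative measure.

**Proposition 3.3.** *Every local evolution satisfies*
$$\sup_tY_r(t)^2+\int_0^TD_r(t)\,dt\le Cr^2,\tag{3.2}$$
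*with $C$ independent of $r$. In particular, $\nabla\sigma\in L^\infty(0,T;L^2(U'\times I))$ for every $U'\Subset U$.*

*Proof.* Put $a(t)=\|v(t)\|_{KL}+\|\dot\sigma(t)\|_{L^2}$, so that $a\in L^1(0,T)$.

**Step 1: *A potential for the average.*** Let
$$\psi_r(h)=\frac1{2\pi}\Big(\log\frac r{|h|}-1+\frac{|h|}r\Big)\mathbb 1_{B_r}(h).$$
Then $\psi_r\ge0$, $\psi_r\in W^{1,1}(\mathbb R^2)$ and $\int\psi_r=r^2/12$. For a bounded field $\tau$, the convolution $S=\psi_r*\tau$ satisfies
$$\partial_kS=\Big\langle(r-|h|)\frac{h_k}{|h|}\,\tau_h\Big\rangle,\qquad\Delta S=\langle\tau_h\rangle-\tau.\tag{3.3}$$
The first formula follows by differentiating $\psi_r$. The second follows from the first by integrating by parts along rays. The weight in the first formula is odd in $h$, so $\tau_h$ may be replaced there by $\tau_h-\tau$ or by $\frac12(\tau_h-\tau_{-h})$.

**Step 2: *Estimate at a fixed time.*** We take $\tau=\sigma^n(t)$. Then $S$ is smooth, and equilibrated with a load bounded by $Cr^2$. Denote by $Y_{r,n}$ and $D_{r,n}$ the quantities above with $\tau$ in place of $\sigma$. By (3.3),
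$$\|\sqrt\phi\,\nabla S\|_{L^2}\le CrY_{r,n}.\tag{3.4}$$
Where $\phi>0$, we apply Lemma 2.1 with $\theta=4r|\nabla\phi|/\phi$. Together with (3.1) and (3.3), it gives for every $\xi\in\mathbb M$
$$\big|2\,\partial_j\phi\,[\partial_kS,\xi]_{jk}\big|\le r|\nabla\phi|\,\big\langle|[\tau_h-\tau_{-h},\xi]|\big\rangle\le\frac\phi2\big(H(\xi)-\langle\tau_h\rangle:\xi\big)+Cr^2|\xi|.$$
We use this bound for the part $q$ of $Ev=\eta+q$, and (3.4) for the part $\eta$. Lemma 3.2 then yields
$$\int\phi\,(\tau-\langle\tau_h\rangle):\eta+\int\phi\,(\tau-\langle\tau_h\rangle):dq\le\tfrac12D_{r,n}+Ca\,(rY_{r,n}+r^2).$$
As $n\to\infty$, we have $\tau\to\sigma$ in $L^2_{\rm loc}$ and $\langle\tau_h\rangle\to\langle\sigma_h\rangle$ uniformly on $\operatorname{supp}\phi\times I$. By (L2), the second integral tends to $D_r$. Therefore
$$\int\phi\,(\sigma-\langle\sigma_h\rangle):\eta+\tfrac12D_r\le Ca\,(rY_r+r^2).\tag{3.5}$$

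**Step 3: *Integration in time.*** The distribution of $h$ is symmetric, so the integral in (3.5) equals
$$\tfrac12\Big\langle\int(\sigma_h-\sigma):\big((\phi\eta)_h-\phi\eta\big)\Big\rangle=\tfrac14\frac d{dt}Y_r^2+\tfrac12\Big\langle\int(\phi_h-\phi)\,(\sigma_h-\sigma):\eta_h\Big\rangle.$$
Since $|\phi_h-\phi|\le Cr\sqrt\phi+Cr^2$ and $\sigma$ is bounded, the last term is at most $Ca(rY_r+r^2)$ in absolute value. Hence
$$\tfrac14\frac d{dt}Y_r^2+\tfrac12D_r\le Ca\,(rY_r+r^2).$$
As $Y_r(0)=0$, integration and Young's inequality give (3.2).

Finally, $12r^{-2}\psi_r*\sigma\to\sigma$ in $L^2_{\rm loc}$ as $r\to0$. By (3.2) and (3.3), the gradients of these functions are bounded in $L^2(\{\zeta=1\}\times I)$, uniformly in $t$. ∎

### 3.4. Regularity across the thickness

We define
$$V(x)=\|\mathbb C\|\int_0^T|\kappa(t,x)|\,dt,$$
which belongs to $L^1(U)$.

**Lemma 3.4.** *We have $H(q^a)=\sigma:q^a$ almost everywhere. For every $t$ and a.e. $x$, the function $z\mapsto\sigma(t,x,z)$ has a representative that is Lipschitz with constant $V(x)$.*

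*Proof.* The measures $H(q)-\sigma^n:q$ are non-negative, and by (L2) their masses tend to zero locally. The same is then true of their absolutely continuous and singular parts separately. The absolutely continuous part gives the first claim.

Thus $q^a$ is normal to $K$ at $\sigma$. Fix a typical $(x,z,z')$ and set $d(t)=\sigma(t,x,z)-\sigma(t,x,z')$. Since $\mathbb C^{-1}\dot\sigma=\varepsilon-z\kappa-q^a$, monotonicity of the normal cone gives
$$\tfrac12\frac d{dt}\big(\mathbb C^{-1}d:d\big)\le|z-z'|\,|\kappa|\,|d|.$$
Integrating from $d(0)=0$, we obtain $|d(t)|\le|z-z'|V(x)$. ∎

### 3.5. The singular part of the plastic strain rate

**Theorem 3.5.** *Let $K$ satisfy* (R) *and let $(\sigma,v)$ be a local evolution.*

*(i) For a.e. $t$ and $\mu$-a.e. $x$, we have $\alpha(x)-z\beta(x)\ne0$ for every $z\in I$.*

*(ii) Suppose that $K=-K$ and that $\sigma$ is odd in $z$. Then $E\bar v(t)=0$ and $v_3(t)\in W^{2,1}(U)$ for a.e. $t$. Moreover, for every $t$,*
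$$\mathbb C^{-1}\sigma(t,x,z)=-z\int_0^tD^2v_3(s,x)\,ds\qquad\text{for a.e. $(x,z)$ with }|z|V(x)<r_K.\tag{3.6}$$

*Proof.* By (3.2) and Fatou's lemma, for a.e. $t$,
$$\liminf_{r\to0}r^{-2}D_r(t)<\infty.\tag{3.7}$$
We may assume this simultaneously for a sequence of cut-offs $\zeta$ such that the interiors of the sets $\{\zeta=1\}$ exhaust $U$. Fix such a time.

**Step 1: *Choice of a compact set.*** Suppose that $\alpha(x)=z_0(x)\beta(x)$ with $z_0(x)\in I$ on a set of positive $\mu$-measure. On this set $|\beta|\ge\frac23$. By (2.3), it has a compact subset $Z$ with $\mu(Z)>0$ and $\mathcal L^2(Z)=0$ such that, for some $\ell>0$,
$$|z_0(x)|\le\tfrac12-\tfrac1\ell,\qquad\mu(B_r(x))\le\ell r\qquad\text{for }x\in Z,\ r<1/\ell.$$
In particular, $\mu(Z\cap B_r(y))\le2\ell r$ for every $y$ and all small $r$. We choose a cut-off with $\zeta=1$ on $Z$.

**Step 2: *Lower bound for $D_r$.*** Put $W=\max\{\ell,2V/r_K\}\in L^1(U)$. For $x\in Z$ and $y\in U$ let
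$$g(x,y)=\int_I\Big(H\big((z_0-z)\beta\big)-\sigma(y,z):(z_0-z)\beta\Big)dz,$$
where $z_0$ and $\beta$ are evaluated at $x$. The integrand is non-negative. We keep only the points $z=z_0\pm s$ with $0<s<1/W(y)$. Lemma 3.4 gives, for a.e. $y$,
$$g(x,y)\ge\int_0^{1/W(y)}s\,\big(H(\beta)+H(-\beta)-2sV(y)|\beta|\big)\,ds\ge\frac{r_K}{3W(y)^2}.$$
The density of $h$ is at least $(2\pi r^2)^{-1}$ on $B_r$. By (2.2) it follows that
$$\int_Z\int_{B_r(x)}W(y)^{-2}\,dy\,d\mu(x)\le Cr^2D_r.\tag{3.8}$$

**Step 3: *Proof of (i).*** Let $Z_r$ be the $r$-neighborhood of $Z$. Fubini's theorem and Step 1 give
$$\int_Z\int_{B_r(x)}W(y)\,dy\,d\mu(x)\le2\ell r\int_{Z_r}W.\tag{3.9}$$
We apply Hölder's inequality to $1=(W^{-2})^{1/3}W^{2/3}$ and use (3.8) and (3.9). The result is
$$\big(\pi r^2\mu(Z)\big)^3\le Cr^4D_r\Big(\int_{Z_r}W\Big)^2,\qquad\text{that is,}\qquad\mu(Z)^3\le C\,\frac{D_r}{r^2}\Big(\int_{Z_r}W\Big)^2.$$
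Since $Z$ is a compact null set, $\int_{Z_r}W\to0$. By (3.7) we obtain $\mu(Z)=0$, a contradiction.

**Step 4: *Proof of (ii).*** The fields $\sigma^n$ are odd in $z$. The singular part of (L2) therefore gives
$$\int\phi\int_IH(\alpha-z\beta)\,dz\,d\mu=\lim_n\int\phi\int_I\sigma^n:(-z\beta)\,dz\,d\mu\le\int\phi\int_IH(z\beta)\,dz\,d\mu.$$
By (2.5), $\alpha=0$ $\mu$-a.e. Part (i) with $z=0$ now shows that $\mu=0$.

Oddness and Lemma 3.4 give $|\sigma|\le|z|V$. Where $|z|V<r_K$, the identity $H(q^a)=\sigma:q^a$ forces $q^a=0$, so that $\mathbb C^{-1}\dot\sigma=\varepsilon-z\kappa$. For a.e. $x$ this holds on a symmetric interval of positive length. The left side is odd in $z$, hence $\varepsilon=0$. Integration in time gives (3.6). ∎

## 4. Uniqueness and vanishing hardening

We now consider boundary value problems for heterogeneous plates. Section 4.1 defines quasistatic evolutions and shows that they are local evolutions in each phase. Section 4.2 proves uniqueness and applies it to collapse. Sections 4.3 and 4.4 treat the hardening model and the two-scale model of [10].

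### 4.1. Phase decomposition and quasistatic evolution

Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain, and let $\gamma_D\subset\partial\omega$ be non-empty and relatively open. We assume that $\overline\omega=\bigcup_i\overline{\omega_i}$ for finitely many disjoint connected Lipschitz domains $\omega_i$, each occupied by a material $(\mathbb C_i,K_i)$. The interface is $\Gamma=\omega\cap\bigcup_i\partial\omega_i$. We write $\mathbb C$, $K$, $H$ for the corresponding piecewise constant objects.

For $w\in H^1(\omega;\mathbb R^2)\times H^2(\omega)$, the class $\mathcal A(w)$ consists of the triples
$$(u,e,p)\in KL(\omega)\times L^2(\omega\times I;\mathbb M)\times\mathcal M_b((\omega\cup\gamma_D)\times I;\mathbb M)$$
such that $Eu=e+p$ in $\omega\times I$, and
$$u_3=w_3\ \text{ on }\gamma_D,\qquad p=\big(\bar w-\bar u-z\nabla(w_3-u_3)\big)\odot\nu\,\mathcal H^2\ \text{ on }\gamma_D\times I.$$
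On $(\Gamma\cup\gamma_D)\times I$ we then have $p=(\bar c+z\hat c\,\nu)\odot\nu\,\mathcal H^2$, with $\bar c(x)\in\mathbb R^2$ and $\hat c(x)\in\mathbb R$. The dissipation is
$$\mathcal R(p)=\sum_i\int_{\omega_i\times I}dH_i(p)+\int_{\Gamma\cup\gamma_D}R(x,\bar c,\hat c)\,d\mathcal H^1.$$
On $\gamma_D\cap\partial\omega_i$ the density is $R_i(\bar c,\hat c)=\int_IH_i((\bar c+z\hat c\nu)\odot\nu)\,dz$, as in [12]. On $\partial\omega_i\cap\partial\omega_j$ it is the inf-convolution of $R_i$ and $R_j$, as in [10].

The data are $w\in W^{1,1}(0,T;H^1\times H^2)$ with $w(0)=0$, and a transverse load $f\in C([0,T];L^1(\omega))$. Given $\sigma=\mathbb Ce$, we set
$$\mathcal F_t(v,\eta,q)=\int\sigma(t):\eta+\mathcal R(q)-\int f(t)v_3.$$

**Definition 4.1.** A *quasistatic evolution* is an absolutely continuous map $t\mapsto(u,e,p)(t)\in\mathcal A(w(t))$ that vanishes at $t=0$ and satisfies
$$\mathcal F_t\ge0\ \text{ on }\mathcal A(0)\quad\text{for every }t,\tag{4.1}$$
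$$\mathcal F_t(\dot u-\dot w,\dot e-E\dot w,\dot p)=0\quad\text{for a.e. }t.\tag{4.2}$$

Here $\dot u$ and $\dot p$ are weak* derivatives, and $(\dot u,\dot e,\dot p)\in\mathcal A(\dot w)$. By convexity, (4.1) is the global stability condition, while (4.2) is the energy balance in rate form. Energetic solutions are absolutely continuous in the absence of loads or under the usual safe load condition [11, Theorem 5.2]. For existence in the homogeneous case see [12].

**Lemma 4.2.** *The stress of a quasistatic evolution is uniquely determined by the data. If $f$ is bounded, then $(\sigma,\dot u)$ is a local evolution in each $\omega_i$.*

*Proof.* Consider two evolutions. We test (4.1) for each with the rate of the other, subtract (4.2), and add. This gives $\int(\sigma_1-\sigma_2):(\dot e_1-\dot e_2)\le0$, so $\sigma_1=\sigma_2$.

Property (L1) follows from (4.1) with the triples $(0,-q,q)$, $q\in L^2$, and $\pm(v,Ev,0)$, $v\in C_c^\infty(\omega_i;\mathbb R^3)$.

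For (L2), let $\phi\in C_c^\infty(\omega_i)$ and add $s(\phi\dot u,\phi\dot e+L_\phi\dot u,\phi\dot p)$ to the argument of $\mathcal F_t$ in (4.2). For small $|s|$ the result is linear in $s$ and non-negative. Hence
$$\int\sigma:(\phi\dot e+L_\phi\dot u)+\int\phi\,dH(\dot p)=\int f\phi\dot u_3.$$
Comparing this with (2.4) for $\tau=\sigma^n$, and letting $n\to\infty$, gives (L2). ∎

### 4.2. Uniqueness and collapse

From now on we consider bending, which means that
$$f\text{ is bounded},\qquad\bar w=0,\qquad\text{each }K_i\text{ satisfies }K_i=-K_i\text{ and (R)}.\tag{B}$$

**Theorem 4.3.** *Assume* (B). *Every quasistatic evolution satisfies $\bar u=0$ and*
$$u_3\in W^{1,1}(0,T;W^{2,1}(\omega_i)),\qquad p\in W^{1,1}(0,T;L^1(\omega_i\times I;\mathbb M))\qquad\text{for every }i.$$
*There is at most one quasistatic evolution in each of the following cases:*

*(a) the plate is homogeneous and $\gamma_D$ is not contained in a straight line;*

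*(b) $\gamma_D=\partial\omega$ and no point of $\omega$ belongs to three of the sets $\overline{\omega_i}$.*

The geometric condition in (b) holds for the connected components of any two complementary Lipschitz phases.

*Proof.* **Step 1: *Symmetry.*** The reflection
$$(\bar u,u_3,e(z),p(z))\mapsto(-\bar u,u_3,-e(-z),-p(-z))$$
preserves $\mathcal A(w)$ and $\mathcal R$. It therefore maps evolutions to evolutions with the same data. By Lemma 4.2 the stress is odd in $z$. Theorem 3.5(ii) applies in each $\omega_i$ and gives the stated regularity of $u_3$ and $p$.

**Step 2: *The in-plane displacement.*** We know that $E\dot{\bar u}=0$ in each $\omega_i$. Let $(\bar c,\hat c)$ be the densities of $\dot p$ on $\Gamma\cup\gamma_D$. The triple $((\dot{\bar u},0),0,\bar c\odot\nu\,\mathcal H^2)$ belongs to $\mathcal A(0)$. Subtracting it from the argument in (4.2) and using (4.1), we find
$$\int_{\Gamma\cup\gamma_D}\big(R(x,0,\hat c)-R(x,\bar c,\hat c)\big)\,d\mathcal H^1\ge0.$$
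The inf-convolution is attained, so (2.5) shows that $R(x,\bar c,\hat c)>R(x,0,\hat c)$ whenever $\bar c\ne0$. Hence $\bar c=0$. Thus $\dot{\bar u}$ is an infinitesimal rigid motion of $\omega$ that vanishes on $\gamma_D$, and so $\bar u=0$.

**Step 3: *The deflection.*** Consider two evolutions. They have the same stress, and their functions $V$ are finite a.e. By (3.6), their deflections have the same Hessian in each $\omega_i$. At a fixed time, the difference $d$ of the deflections is therefore affine on each $\omega_i$. Since $d\in W^{1,1}(\omega)$, it is Lipschitz on $\overline\omega$, and it vanishes on $\gamma_D$. In case (a) this gives $d=0$.

In case (b), suppose that $\max d>0$. Among the maximum points choose $x_0\in\omega$ with the largest Euclidean norm. Near $x_0$, the function $d$ coincides at each point with one of two affine functions, and these agree at $x_0$. They then agree on a line through $x_0$. On a segment of this line centered at $x_0$, the function $d$ is affine and has an interior maximum, so it is constant. This contradicts the choice of $x_0$. The same argument applies to $-d$, so $d=0$.

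Finally, $u$ and $e$ determine $p$. ∎

For the next result, let the plate be homogeneous, with $\gamma_D=\partial\omega$ and $w=0$. Let $f(t)=tf_0$ with $f_0\in L^\infty(\omega)\setminus\{0\}$. The limit load is
$$t^*=\min\Big\{\mathcal R(q):(v,0,q)\in\mathcal A(0),\ \int f_0v_3=1\Big\}.$$
The minimum is attained, as one sees by extending by zero and using compactness and Reshetnyak's lower semicontinuity theorem.

**Corollary 4.4.** *Assume* (B), *and let $(u,e,p)$ be a quasistatic evolution on $[0,T]$ for every $T<t^*$. Then $\int f_0u_3(t)\to+\infty$ as $t\uparrow t^*$.*

*Proof.* Put $m(t)=\int f_0u_3(t)$. The function $s\mapsto\mathcal F_s(\dot u(t),\dot e(t),\dot p(t))$ is non-negative and vanishes at $s=t$. Differentiating it gives $\dot m=\int\dot\sigma:\dot e\ge0$.

Suppose that $m$ is bounded. Then $\dot e\in L^2(0,t^*;L^2)$, and (4.2) gives $\int_0^{t^*}\mathcal R(\dot p)\,dt<\infty$. The evolution therefore extends to $[0,t^*]$. Keep the load constant for $t\ge t^*$, and let $(v,0,q)$ attain the minimum above. Both the constant continuation and
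$$(u,e,p)(t^*)+(t-t^*)(v,0,q)$$
are quasistatic evolutions. This contradicts Theorem 4.3. ∎

**Remark 4.5.** Yield line mechanisms thus describe a limit of infinite deflection. Theorem 4.3(a) also removes the subsequence from the dimension reduction theorem of [12]. Under (B) and (a), and with zero initial data, the rescaled three-dimensional displacements all converge to the same limit, whichever three-dimensional solutions are chosen.

### 4.3. Vanishing hardening

Let $f=0$ and $\gamma_D=\partial\omega$. We consider the plate with kinematic and isotropic hardening of [10, Definition 4.2], on the fixed geometry above, starting from zero and with the hardening multiplied by $\delta>0$.

Its unique solution is absolutely continuous in time. It satisfies $u_\delta-w\in H_0^1\times H_0^2$ and $Eu_\delta=e_\delta+p_\delta$, and the stress $\sigma_\delta=\mathbb Ce_\delta$ is equilibrated with zero load. The internal variable $\pi_\delta$ consists of a deviatoric $3\times3$ plastic strain, whose in-plane block is $p_\delta$, and a scalar. The hardening energy density is $Q_\delta=\frac\delta2\mathbb H\pi_\delta\cdot\pi_\delta$, with $\mathbb H$ bounded and positive semidefinite.

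Let $K^{3d}$ be the three-dimensional yield set, so that $K=\{\tau:\operatorname{dev}\tau\in K^{3d}\}$, where $\tau$ is extended by zeros to a $3\times3$ matrix. The flow rule says that
$$\Sigma_\delta:=(\operatorname{dev}\sigma_\delta,0)-\delta\mathbb H\pi_\delta\in\{(s,\chi):\chi\le0,\ s\in(1-\chi)K^{3d}\},$$
and that $\dot\pi_\delta$ is normal to this set at $\Sigma_\delta$. It has three pointwise consequences:
$$\operatorname{dist}(\sigma_\delta,K)^2\le C\delta Q_\delta,\qquad\sigma_\delta:\dot p_\delta\ge H(\dot p_\delta)+\dot Q_\delta,\qquad\dot\sigma_\delta:\dot p_\delta\ge0.\tag{4.3}$$
The first follows from the constraint. The second is normality tested with $(\operatorname{dev}\tau,0)$, $\tau\in K$. The third follows from $\dot\Sigma_\delta\cdot\dot\pi_\delta=0$.

**Theorem 4.6.** *Assume* (B) *and condition (b) of Theorem 4.3, and let the sets $K^{3d}$ be centrally symmetric. There is $(u,e,p)$ such that, as $\delta\to0$, for every $t$ and $i$,*
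$$e_\delta(t)\to e(t)\ \text{ in }L^2(\omega\times I;\mathbb M),\qquad u_\delta(t)\overset*\rightharpoonup u(t)\ \text{ in }KL(\omega),$$
$$u_{\delta,3}(t)\to u_3(t)\ \text{ in }W^{2,1}(U'),\qquad p_\delta(t)\to p(t)\ \text{ in }L^1(U'\times I;\mathbb M)\qquad\text{for all }U'\Subset\omega_i.$$
*The pair $(\mathbb Ce,\dot u)$ is a local evolution in each $\omega_i$.*

*Proof.* By uniqueness and reflection, $\bar u_\delta=0$ and $\sigma_\delta$ is odd in $z$.

**Step 1: *Convergence of the stress.*** This step is the classical monotonicity argument. Equilibrated fields with zero load are orthogonal to $E(\dot u_\delta-\dot w)$. Hence (4.3) gives
$$\|\dot e_\delta\|_{L^2}\le C\|E\dot w\|_{L^2},\qquad\int H(\dot p_\delta)+\frac d{dt}\int Q_\delta\le C\|E\dot w\|_{L^2}.\tag{4.4}$$
Let $\mathcal K$ be the set of equilibrated fields with zero load and values in $K$. By (4.3) and (4.4), all weak cluster points of $\sigma_\delta(t)$ belong to $\mathcal K$.

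By Moreau's theorem on sweeping processes [21], there is a unique absolutely continuous $\sigma=\mathbb Ce:[0,T]\to\mathcal K$ with $\sigma(0)=0$ and
$$\int(\tau-\sigma):(E\dot w-\dot e)\le0\qquad\text{for all }\tau\in\mathcal K\text{ and a.e. }t.\tag{4.5}$$
Using (4.3) again, we obtain
$$\frac d{dt}\int\Big(\tfrac12(\sigma_\delta-\sigma):(e_\delta-e)+Q_\delta\Big)\le\int(\sigma_\delta-\sigma):(E\dot w-\dot e).$$
By (4.5), the positive part of the right side tends to zero for a.e. $t$. Dominated convergence gives $\sigma_\delta\to\sigma$ in $L^2$ and $\int Q_\delta\to0$, uniformly in $t$.

**Step 2: *The flow rule.*** By (4.4) and Step 1,
$$\int_s^t\|\dot u_\delta\|_{KL}\le C\int_s^t\|\dot w\|_{H^1\times H^2}+o(1),$$
uniformly in $s<t$. Along a subsequence, $u_\delta(t)$ therefore converges weakly* for every $t$ to an absolutely continuous $u$, with $u_3=w_3$ on $\partial\omega$. Put $p=Eu-e$.

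Let $0\le\phi\in C_c^\infty(\omega_i)$. By (4.3) and (2.4),
$$\int_0^T\!\!\int\phi\,H(\dot p_\delta)\le-\int_0^T\!\!\int\sigma_\delta:(\phi\dot e_\delta+L_\phi\dot u_\delta).$$
On the right we may replace $\sigma_\delta$ by $\sigma$ up to $o(1)$, integrate by parts in time, and pass to the limit. On the left we use Reshetnyak's theorem in space-time. Together with (2.4) for $\sigma^n$, this gives
$$\int_0^T\!\!\int\phi\,dH(\dot p)\le\liminf_\delta\int_0^T\!\!\int\phi H(\dot p_\delta)\le\limsup_\delta\int_0^T\!\!\int\phi H(\dot p_\delta)\le\int_0^T\lim_n\int\phi\,\sigma^n:d\dot p.\tag{4.6}$$
Since $\sigma^n:\dot p\le H(\dot p)$, equality holds throughout. Taking a countable dense set of functions $\phi$, we obtain (L2).

**Step 3: *Identification of the limit.*** Theorem 3.5(ii) applies to $(\sigma,\dot u)$ in each $\omega_i$. Step 3 of the proof of Theorem 4.3 shows that $u$ is determined by $\sigma$ and $w$. Hence the whole family converges.

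**Step 4: *Strong convergence.*** We work in one $\omega_i$. The functions $V_\delta=\|\mathbb C\|\int_0^T|D^2\dot u_{\delta,3}|\,dt$ are bounded in $L^1$. Where $|z|V_\delta<r_K$, we have $\mathbb CEu_\delta\in K$ at all times. There, (4.3) gives
$$\frac d{dt}\big(\tfrac12\mathbb Cp_\delta:p_\delta+Q_\delta\big)\le0,$$
so $p_\delta=0$. With (3.6) we conclude that
$$e_\delta-e=-zD^2(u_{\delta,3}-u_3)\qquad\text{where }|z|\max\{V_\delta,V\}<r_K.$$
By Step 1 and Chebyshev's inequality, $D^2u_{\delta,3}(t)\to D^2u_3(t)$ in measure. Hence $p_\delta(t)\to p(t)$ in measure, for every $t$.

Let $g_\delta=\int_0^TH(\dot p_\delta)\,dt$ and $g=\int_0^TH(\dot p)\,dt$. Any sequence $\delta\to0$ has a subsequence along which $p_\delta(t)\to p(t)$ a.e. for all rational $t$. Since $g$ is the supremum of the variation sums over rational partitions, $\liminf g_\delta\ge g$ a.e. By (4.6), $\int\phi g_\delta\to\int\phi g$. It follows that $\phi g_\delta\to\phi g$ in $L^1$.

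As $r_K|p_\delta(t)|\le g_\delta$, Vitali's theorem gives the strong convergence of $p_\delta(t)$. That of $u_{\delta,3}(t)$ follows from $Eu_\delta=e_\delta+p_\delta$. ∎

### 4.4. Two-scale quasistatic evolution

In the model of [10], the elastic and plastic strains $\mathsf E$ and $\mathsf P$ depend also on a point $y$ of a torus with phases $\mathcal Y_i$. Their sum is $Eu$ plus the Kirchhoff–Love strain, in the variable $y$, of a periodic corrector that is a measure in $x$.

**Corollary 4.7.** *Let $(u,\mathsf E,\mathsf P)$ be a two-scale quasistatic evolution in the sense of* [10, Definition 4.39] *that starts from zero, and assume* (B). *For a.e. $t$ there is a Lebesgue null set $Z_t\subset\omega$ such that $\dot{\mathsf P}(t)$ is absolutely continuous on $(\omega\setminus Z_t)\times I\times\mathcal Y_i$ for every $i$.*

*Proof.* The evolution is absolutely continuous in time [10, Corollary 4.41]. Its total dissipation is the time integral of the dissipation of $\dot{\mathsf P}$, by [11, Theorem 7.1] applied on each phase and each interface. Hence (4.1) and (4.2) hold for two-scale triples, with $f=0$. As in Lemma 4.2 and Step 1 of Theorem 4.3, the stress $\mathbb C\mathsf E$ is odd in $z$.

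We use the disintegration of [10, Lemma 4.33]. Outside a null set $Z_t$ it gives
$$\dot{\mathsf P}(t)=\mathcal L^2_x\otimes q_x,\qquad q_x=E_yv_x-\dot{\mathsf E}(t,x,\cdot).$$
Here $v_x$ is the sum of the mean-free periodic corrector and the homogeneous polynomial displacement whose strain is the density of $E\dot u(t)$ at $x$. It is an a.e. limit of averages in $x$, hence measurable in $(t,x,y)$. By the Korn–Poincaré inequality, its $KL$ norm on a ball $B\subset\mathcal Y_i$ is integrable in $(t,x)$.

Let $A\subset\omega\setminus Z_t$ be a Borel set on which this norm is bounded. Take the variations used in Lemma 4.2, in the variable $y\in B$ and with $v_x$ in place of $\dot u$, and multiply them by $\mathbb 1_A(x)$. They are admissible two-scale variations with zero macroscopic displacement. Since $A$ is arbitrary and countably many test functions suffice, (L1) and (L2) hold for a.e. $(t,x)$.

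By Fubini's theorem, $(\mathbb C\mathsf E(\cdot,x,\cdot),v_x)$ is a local evolution in $B$ for a.e. $x$. The claim follows from Theorem 3.5(ii). ∎

## 5. Sharpness of the assumptions

In this section we construct evolutions that start from zero and develop a hinge in finite time. Throughout, $\mathbb C$ is the identity and $\bar u=0$.

Suppose that $\sigma_{11}$ obeys the scalar flow rule with yield limit $1$, and that $k=\partial_{11}u_3$ increases from zero. Then $\sigma_{11}=-\max\{-1,\min\{1,zk\}\}$ and $M_{11}=\Phi(k)$, where
$$\Phi(k)=\frac k{12}\quad(0\le k\le2),\qquad\Phi(k)=\frac14-\frac1{3k^2}\quad(k\ge2).$$
The function $\Phi$ is of class $C^{1,1}$, and $\int_I\dot\sigma_{11}^2\,dz=\Phi'(k)\dot k^2$. If $k\ge2$ subsequently decreases by at most $4$, all fibres respond elastically.

### 5.1. Interfaces and unbounded loads

Let $\omega=(-1,1)\times(0,1)$ and $\gamma_D=\{\pm1\}\times(0,1)$. Let the yield set be the ball of radius $\rho(x_1)$, where $\rho$ is piecewise constant and takes the smaller value at a jump. Given $m_0\in W^{2,1}(-1,1)$ with $0\le m_0\le\rho/4$, put
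$$m=\min\{t,1\}\,m_0,\qquad f=m'',\qquad k=\rho\,\Phi^{-1}(m/\rho).$$
Suppose that $k(1,\cdot)\in L^1$, and let $\mu_0$ be a finite non-negative measure on $\{m_0=\rho/4\}\cap(-1,1)$. Define $u_3(t,x_1)$ by
$$u_3''=k+(t-1)_+\mu_0,\qquad u_3(t,-1)=u_3'(t,-1)=0.$$
Let $w_3$ be the cubic with the same values and slopes as $u_3$ at $\pm1$. Let $\sigma_{11}$ be the truncation of $-zk$ at $\pm\rho$, and let the other stress components vanish.

This defines a quasistatic evolution. It is absolutely continuous because $k$ increases in time and $\|\dot e\|_{L^2}^2=\int\dot m\dot k\le C\int\dot k$. For $(v,\eta,q)\in\mathcal A(0)$ with singular part $q^s=\bar q-z\hat q$, integration by parts gives
$$\mathcal F_t(v,\eta,q)=\int\big(H(q^a)-\sigma:q^a\big)+\mathcal R(q^s)-\int_{\omega\cup\gamma_D}m\,d\hat q_{11}.$$
By (2.5), $\mathcal R(q^s)\ge\frac14\int\rho\,d|\hat q|$, which proves (4.1). Equality holds for the actual rates, which proves (4.2).

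**Example 5.1 (a hinge on an interface).** Take $\rho=4$ for $x_1<0$, $\rho=1$ for $x_1\ge0$, and $m_0=(1-x_1)/4$. Then $f=0$, and $k(1,x_1)=O(x_1^{-1/2})$ as $x_1\downarrow0$. With $\mu_0=\delta_0$, a hinge opens on the interface for $t>1$. The interfacial dissipation of [10] is therefore needed even in bending.

**Example 5.2 (non-uniqueness for an unbounded load).** Take $\rho=1$ and $m_0=\frac14(1-|\sin2\pi x_1|^\gamma)$ with $1<\gamma<2$. The singularities of $k(1,\cdot)$ have order $\gamma/2<1$, and $f\in L^s$ for all $s<1/(2-\gamma)$. The choices $\mu_0=\delta_0$ and $\mu_0=\frac12(\delta_{-1/2}+\delta_{1/2})$ give different evolutions with the same data. Thus, in Theorems 3.5 and 4.3, the space $L^\infty$ cannot be replaced by $L^s$ for any $s<\infty$.

### 5.2. An anisotropic polyhedral criterion

**Example 5.3.** Let $K=\{|\sigma_{11}|\le1,\ |\sigma_{12}|\le R,\ |\sigma_{22}|\le R\}$ with $R$ large, and let $U=(-\frac16,\frac16)\times(-1,1)$. We construct a local evolution with odd stress and an interior hinge. For this set the three stress components obey separate flow rules.

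Let $G(x_2)\ge1$ solve $G''=8G^{-2}$, $G(0)=1$, $G'(0)=0$. Put $y=(3|x_1|/4)^{1/3}$. For $|\lambda|\le\frac12$ define functions $a,b,A$ of $x_1$ as follows.

- If $y<\lambda$, determine $s$ from $x_1=\lambda^2s+s^3/3$, and set $A=(\lambda^2+s^2)^{-1}$ and $b=0$.
- If $y\ge\lambda$, set $A=(2y^2)^{-1}$ and $b=4y^4-\frac{16}3\lambda y^3+\frac43\lambda_+^4$.

In both regions let $a=A^{-2}+b$. Then $a$ is continuous. For $x_1>0$ we have $a'=4s$ in the first region and $a'=8y-4\lambda$ in the second. With $\lambda_-=\max\{-\lambda,0\}$, it follows that
$$a''=4A+8\lambda_-\delta_0,\qquad A\ge2,\qquad0\le b\le\tfrac7{12}.$$
Let $B''=b$ with $B(0)=B'(0)=0$, and put $u_3^\lambda=\frac14aG-4BG^{-2}$. Then
$$\partial_{11}u_3^\lambda=AG-4bG^{-2}+2\lambda_-G\,\mathcal H^1\lfloor\{x_1=0\}.$$

For $0\le t\le1$ take $u_3=t\,u_3^{1/2}$. This function is smooth and $\Phi\in C^{1,1}$, so the corresponding load is bounded. For $1\le t\le2$ take $u_3=u_3^\lambda$ with $\lambda=\frac32-t$. The derivatives $\partial_{12}u_3$ and $\partial_{22}u_3$ stay bounded, so for large $R$ these components remain elastic.

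In the first region $|s|<\lambda$, and
$$\partial_\lambda A^{-1}=2\lambda\,\frac{\lambda^2-s^2}{\lambda^2+s^2}\in[0,2\lambda].$$
Hence $AG$ increases in time there, and $\int_I\dot\sigma_{11}^2\,dz\le CA\lambda^2\le C$. In the second region $A$ is constant in time and $b$ increases, so the material unloads elastically. In both regions
$$M_{11}=\Phi(AG)-\frac b{3G^2}=\frac14-\frac a{3G^2}.$$

The functions $\partial_\lambda a$, $\partial_\lambda a'$ and $\partial_\lambda b$ are bounded, and $a''$ increases in time. It follows that $\sigma$ and $u$ are Lipschitz in time with values in $L^2$ and $KL(U)$. The load is
$$f=\partial_{11}M_{11}+\tfrac16\partial_{1122}u_3+\tfrac1{12}\partial_2^4u_3=a''\Big(\frac{G''}{24}-\frac1{3G^2}\Big)-\tfrac23\,b\,(G^{-2})''+\tfrac1{12}\partial_2^4u_3.$$
The bracket vanishes, so $f$ is bounded.

For $t>\frac32$ a hinge opens on $\{x_1=0\}$. The moment $M_{11}$ is continuous and equals $\frac14$ on this line, so (L2) holds. Moreover, $\sigma_{12}$ jumps across the hinge. Thus both Proposition 3.3 and Theorem 3.5 fail if (R) is omitted.

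**Remark 5.4.** Uniqueness also fails under in-plane loading. Let $K$ be the unit ball, and stretch the plate until $\sigma=e_1\otimes e_1$. Every rate $q=(1-cz)\,e_1\otimes e_1\,\mathcal H^2\lfloor\{x_1=x_1^0\}$ with $|c|\le2$ then satisfies the flow rule, and for $c=0$ the position $x_1^0$ does not affect the end displacements. For $|c|=2$ the neutral fibre lies on a face of the plate, so the open interval $I$ in Theorem 3.5(i) cannot be replaced by its closure.
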